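\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\divv}{div}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
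\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{A sharp monodromy criterion for existence of N\'eron models\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a criterion, in terms of monodromy on the $\ell$-adic Tate module, for an abelian scheme to have a separated N\'eron model of finite type over a base of any dimension and any characteristic. For a semiabelian scheme over an excellent regular base, with arbitrary degeneration locus, such a model exists if and only if the toric ranks are additive. This removes the characteristic zero and normal crossing assumptions from a theorem of Orecchia, and shows that his condition of toric additivity is not necessary. The criterion extends to abelian schemes that become semiabelian only on a tame cover, and it remains sufficient over excellent normal bases. Examples show that monodromy alone cannot decide the question in general.
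\end{abstract}

\tableofcontents

\section*{Introduction}

\subsection*{The existence problem}
Let $S$ be a normal, locally noetherian scheme and $A$ an abelian scheme over a regular dense open $U\subset S$. A \emph{N\'eron model} of $A$ is a smooth, separated algebraic space $\cN/S$ of finite type extending $A$, such that $\cN(T)=A(T_U)$ for all smooth $T\to S$. It always exists if $\dim S=1$, and Holmes \cite{Hol} discovered that it often does not if $\dim S>1$.

For jacobians of nodal curves over regular or log regular bases, the question of existence is settled by work of Holmes, Orecchia, Poiret and Molcho \cite{Hol,Ore18,Poi,HMOP}. Spaces with the mapping property are constructed in \cite{Poi,HMOP}, and by Kim \cite{Kim} for Lagrangian fibrations. They can fail to be separated or of finite type. These two properties are the subject of the present article.

For general abelian schemes, the best criterion known to us is due to Orecchia \cite{Ore19}. Suppose that $S$ is regular and that $A$ extends to a semiabelian scheme $\cA/S$. For a geometric point $s$, let $\zeta_1,\dots,\zeta_n$ be the points of codimension one of the strict henselization at which $\cA$ is not abelian. Write $X_t$ for the character group of the maximal torus of $\cA_t$, and $\mu(t)$ for its rank. One calls $\cA$ \emph{toric additive} if the \emph{purity map}
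\[X_s\to X_{\zeta_1}\oplus\dots\oplus X_{\zeta_n}\]
is bijective for all $s$, and \emph{weakly toric additive} if $\mu(s)=\sum_i\mu(\zeta_i)$ for all $s$. By \cite[Theorem 0.1]{Ore19}, a N\'eron model exists if $S$ is a $\Q$-scheme, $S\setminus U$ is a normal crossing divisor, and $\cA$ is toric additive.

Two questions are left open there. One is whether the characteristic assumption can be removed. The other is whether every N\'eron model is a \emph{test-N\'eron model}, that is, remains a N\'eron model on all strictly henselian traits transversal to the boundary. A positive answer to the second would make toric additivity necessary.

\subsection*{Results}
The first question has a positive answer and the second a negative one. The exact condition turns out to be weak toric additivity, and the boundary may be arbitrary.

\begin{theorem}\label{intro:semiabelian}
Let $S$ be a regular, locally noetherian scheme and $\cA/S$ a semiabelian scheme which is abelian over a dense open $U$. If $\cA$ is weakly toric additive, then $\cA_U$ has a N\'eron model over $S$. If $S$ is excellent, the converse holds.
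\end{theorem}

\begin{theorem}\label{intro:test}
Suppose moreover that $S$ is excellent, that $S\setminus U$ is a normal crossing divisor, and that the N\'eron model exists. It is a test-N\'eron model if and only if $\cA$ is toric additive. Over $\C[[u,v]]$ there is a N\'eron model which is not a test-N\'eron model.
\end{theorem}

\subsection*{The criterion in terms of monodromy}
A cohomological formulation allows us to go beyond semiabelian reduction and regular bases. Let $R_s$ be the strict henselization of $S$ at $s$ and $G_s$ the absolute Galois group of its fraction field. For a height one prime $\zeta$ of $R_s$, let $I_\zeta\subset G_s$ be an inertia group. Take a prime $\ell$ invertible in $R_s$, put $V=T_\ell A\otimes\Q_\ell$, and define, using continuous cohomology,
\begin{equation}\label{eq:H}
H_s=\ker\Big(H^1(G_s,V)\to\prod_\zeta H^1(I_\zeta,V)\Big).
\end{equation}
In the situation of Theorem \ref{intro:semiabelian} we will see that $\dim H_s=\sum_i\mu(\zeta_i)-\mu(s)$.

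By a \emph{tame semiabelian cover} we mean a finite flat morphism $S'\to S$ such that $S'$ is normal, the morphism is generically a torsor under a finite group $\Gamma$ of order invertible on $S$, and $A$ extends to a semiabelian scheme over $S'$. Our main result is the following.

\begin{theorem}\label{intro:main}
Let $S$ be normal and locally noetherian, and suppose that $A$ admits tame semiabelian covers $S'$ \'etale-locally on $S$.
\begin{itemize}
\item[a)] Assume that $S$ is excellent or that the $S'$ are regular. If at every geometric point $s$ we have $H_s=0$ for some $\ell$, then $A$ has a N\'eron model over $S$.
\item[b)] Assume that $S$ is excellent and that the strict henselizations of the $S'$ have finitely generated divisor class groups. If $A$ has a N\'eron model over $S$, then $H_s=0$ for all $s$ and $\ell$.
\end{itemize}
\end{theorem}

The assumption on class groups holds if $S'$ is regular, and also if it is log regular \cite[\S12.6]{GR}. Over the bases considered in \cite{Ore19}, assumed excellent, no hypothesis on $A$ is left.

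\begin{theorem}\label{intro:charzero}
Let $S$ be an excellent regular $\Q$-scheme and $A$ any abelian scheme over the complement of a normal crossing divisor $D$. At a geometric point $s$, let $W\subset V$ be the largest subrepresentation on which $G_s$ acts unipotently, and let $I_1,\dots,I_n$ be the inertia groups of the branches of $D$. Then $A$ has a N\'eron model over $S$ if and only if, for all $s$,
\[\dim W/W^{G_s}=\sum_{i=1}^n\dim W/W^{I_i}.\]
\end{theorem}

One would like a monodromy criterion with no hypotheses at all, but there is none. Over $\C[[u,v]]$ we give two elliptic curves with isomorphic Tate modules for all $\ell$, of which exactly one has a N\'eron model (Example \ref{ex:cone}). In characteristic $p$, even trivial monodromy along a normal crossing divisor does not suffice (Example \ref{ex:charp}). We do not obtain a criterion for abelian schemes that have no tame semiabelian cover.

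\subsection*{On the proofs}
The argument of \cite{Ore19} tests a candidate model on traits, and needs characteristic zero to descend along ramified covers. We study instead the group $\Phi_s$ of local rational sections of $\cA$ modulo regular ones. The main step is Theorem \ref{thm:kappa}: over a regular base, the classes that vanish in codimension one embed in the cokernel of the purity map of the dual of $\cA$. This controls the $p$-part of $\Phi_s$ together with the rest. Gabber's local uniformization then carries the information we need to normal bases. For the converse we construct sections by evaluating theta series.

Several ideas come from earlier work. That the torsion part of the component group gives a separated model of finite type was found for jacobians in \cite{HMOP}. N\'eron models are built from translates of a smaller group in \cite{Kim}. Lemma \ref{lem:marked} is a form of the marked N\'eron property of Kaib and Werner \cite{KW}. Descent along tame covers is Edixhoven's method \cite{Edi}. Finally, $H_s$ is an $\ell$-adic counterpart of the group containing the singularities of admissible normal functions \cite{BFNP}, and torsion singularities play a similar role in Schnell's analytic N\'eron models \cite{Sch}.

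\subsection*{Outline}
Section \ref{sec:gen} collects known facts. Section \ref{sec:models} reduces the existence of a N\'eron model to a statement on local sections, which are studied in Section \ref{sec:purity}. Part a) of Theorem \ref{intro:main} is proved in Section \ref{sec:mono}. Part b) and the other three theorems are proved in Section \ref{sec:converse}. Section \ref{sec:examples} contains the counterexamples.

\section{Preliminaries on semiabelian schemes}\label{sec:gen}

\subsection{Conventions and two extension theorems}
We may and do assume that $S$ is integral, with function field $K$, and we regard $A$ as an abelian variety over $K$, of dimension $d$. Geometric points are separable closures of residue fields. We write $K_s$ for the fraction field of $R_s$, and $L^*=\Hom(L,\Z)$ for a lattice $L$. We use the following results.
\begin{itemize}
\item[(E1)] If $Z$ is a regular noetherian integral scheme and $P\to Z$ is proper, with no rational curves in its geometric fibres, then every rational section of $P$ is a section \cite[Proposition 6.2]{GLL}.
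\item[(E2)] Let $F$ be a finite flat commutative group scheme over a regular noetherian scheme $Z$. An $F$-torsor over an open containing all points of codimension $\le1$ extends to $Z$ \cite[Lemme 2]{MBpur}; see also \cite[Theorem 1.1.1]{CS}.
\end{itemize}
By (E1), $A(T_U)=A(T_K)$ for $T$ smooth over $S$, so N\'eron models depend only on the generic fibre. By descent, the mapping property also holds for smooth algebraic spaces $T$. Hence a smooth space with this property is unique and is a group, and its existence is an \'etale-local question on $S$.

\subsection{Character groups}
For a semiabelian scheme $\cG$ over a noetherian base, the character groups of the maximal tori of the geometric fibres are the stalks of a constructible \'etale sheaf of $\Z$-modules, with surjective specialization maps \cite[I.2.10]{FC}. In particular this sheaf is \'etale-locally a quotient of a constant lattice.

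Over a strictly henselian base, the quasi-finite flat group $\cG[m]$ has a \emph{fixed part} $\cG[m]^f$, its largest finite open subgroup. This contains the \emph{toric part} $\cG[m]^t=\Hom(X,\mu_m)$, where $X$ is the character group at the closed point. At any geometric point $t$, the $m$-torsion of the maximal torus of $\cG_t$ is the subgroup $\Hom(X_t,\mu_m)$ of the fibre of $\cG[m]^t$; compare \cite[\S1]{Ore19}.

Suppose that $A$ extends to a semiabelian scheme $\cA/S$. Then the dual of $A$ extends to a semiabelian scheme $\cA^\vee/S$ \cite[IV.7.1]{MB}. We write $X_t$ and $Y_t$ for the character groups attached to $\cA$ and $\cA^\vee$. Both have rank $\mu(t)$. When $s$ is fixed, $\zeta_1,\dots,\zeta_n$ denote the height one primes of $R_s$ with $\mu(\zeta_i)>0$, and we abbreviate $X=X_s$, $Y=Y_s$, $X_i=X_{\zeta_i}$, $Y_i=Y_{\zeta_i}$. We view $X_i^*$ as a sublattice of $X^*$.

\subsection{Orthogonality and the monodromy pairing}\label{subs:monodromy}
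Over $K_s$, the group $\cA[m]^f$ is the orthogonal of $\cA^\vee[m]^t$ under the Weil pairing, for all $m\ge1$. Indeed, this can be checked on a complete trait dominating $R_s$, where it is \cite[IX.5.2]{SGA7}. So we have a filtration $V^t\subset V^f\subset V$ with
\[V^t=X^*\otimes\Q_\ell(1),\qquad V/V^f=Y\otimes\Q_\ell ,\]
and $G_s$ acts trivially on $V^f$ and on $V/V^f$. Restriction to the same trait shows that $V^{G_s}=V^f$.

Over a trait dominating $S$, the scheme $\cA$ is the identity component of the N\'eron model \cite[7.4/3]{BLR}. At a height one prime $\zeta$ we have the monodromy pairing $b_\zeta\colon Y_\zeta\to X_\zeta^*$, which we also regard as a map $Y\to X^*$. By \cite[IX, \S\S9--11]{SGA7} it has these properties:
\begin{itemize}
\item it is injective on $Y_\zeta$, and its cokernel in $X_\zeta^*$ is the geometric component group at $\zeta$;
\item if $\varphi\colon Y_\zeta\to X_\zeta$ comes from a polarization, then $b_\zeta(y)(\varphi y')$ is symmetric and positive definite;
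\item $g\in I_\zeta$ acts on $V$ by $g-1=t_\zeta(g)\,b_\zeta$, where $t_\zeta\colon I_\zeta\to\Z_\ell(1)$ is the tame character.
\end{itemize}
We put $b=(b_{\zeta_i})_i\colon Y\to\bigoplus_iX_i^*$.

\section{N\'eron models and local sections}\label{sec:models}

\subsection{The sheaf of components}
In this subsection $S$ is normal, noetherian and integral, and $A$ extends to a semiabelian scheme $\cA/S$.

\begin{lemma}\label{lem:marked}
Let $T\to S$ be smooth with connected fibres and with a section $o$. Every $y\in A(T_K)$ with $y(o)=0$ extends to a morphism $T\to\cA$.
\end{lemma}
\begin{proof}
Over a point of $S$ of codimension one, $y$ extends to the N\'eron model, and it lands in the identity component because the fibres of $T$ are connected. So the rational map $y\colon T\dashrightarrow\cA$ is defined in codimension $\le 1$.

Let $R=\cO_{S,x}$ be any local ring of $S$. Write $R[[t]]$ and $R[[z]]$, in several variables, for the completions of $\cA_R$ along $0$ and of $T_R$ along $o$. The power series $y^*t_j\in K[[z]]$ have coefficients in $R_\zeta$ for every height one prime $\zeta$, hence in $R$. So for $f\in\cO_{\cA,0(x)}$ the rational function $y^*f$ lies in $R[[z]]$. This ring is faithfully flat over $\cO_{T,o(x)}$, so $y^*f\in\cO_{T,o(x)}$. Thus $y$ is defined along $o$, and therefore on a dense open of each fibre. By Weil's extension theorem \cite[4.4/1]{BLR} it is defined everywhere.
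\end{proof}

Any smooth $S$-scheme has an \'etale cover by schemes $T$ which have connected fibres and a section over some \'etale $S$-scheme \cite[15.6.5]{EGA}. It is enough to check mapping properties on such $T$.

On the small \'etale site of $S$, let $F$ be the sheaf $S_1\mapsto A(S_{1,K})$, and put $\Phi=F/\cA$. Its stalks are
\[\Phi_s=A(K_s)/\cA(R_s).\]
We identify $\Phi$ with the \'etale algebraic space that represents it.

\begin{lemma}\label{lem:M}
There is an exact sequence $0\to\cA\to\cM\to\Phi\to0$ of smooth group algebraic spaces such that $\cM(T)=A(T_K)$ for all smooth $T\to S$.
\end{lemma}
\begin{proof}
The map $F\to\Phi$ defines an $\cA$-torsor on the \'etale site of $\Phi$. It is represented by a smooth algebraic space $\cM\to\Phi$, with $\cM_K=A$ and $\cM(S_1)=F(S_1)$ for $S_1$ \'etale over $S$.

Let $T\to S_1$ have connected fibres and a section $o$. Any $y\in A(T_K)$ is the sum of $y-y(o)$ and $y(o)$, so it extends to $\cM$ by Lemma \ref{lem:marked}. Two extensions agree on $o$, hence induce the same map to $\Phi$. They therefore differ by a map $T\to\cA$, which is generically zero and so is zero. The mapping property now gives the group structure, which on translates of $\cA$ is the evident one.
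\end{proof}

The space $\cM$ need not be separated or of finite type. For $e\ge1$ let $\cM_e=[e]^{-1}(\cA)$, an open subgroup of $\cM$.

\begin{lemma}\label{lem:Me}
The space $\cM_e$ is a separated $S$-scheme of finite type. It is quasi-projective if $S$ is affine.
\end{lemma}
\begin{proof}
The maps $\cA_{S_1}\to\cM_e$, $a\mapsto a-\sigma$, form an \'etale cover as $S_1$ runs over connected \'etale $S$-schemes and $\sigma$ over elements of $F(S_1)$ with $e\sigma\in\cA(S_1)$. The preimage of the zero section is the graph of $\sigma$ over the largest open on which $\sigma$ extends to $\cA$. Let $Z\subset\cA_{S_1}$ be the closure of this graph. It lies in $[e]^{-1}(e\sigma)$, so $Z\to S_1$ is quasi-finite, separated and birational. By Zariski's main theorem it is an open immersion, so $Z$ equals the graph. Hence the zero section is closed and $\cM_e$ is separated.

The map $[e]\colon\cM_e\to\cA$ is separated, flat and locally quasi-finite, so $\cM_e$ is a scheme. Let $N$ be its kernel. For a quasi-compact open $O\subset N$, the degree $r_O(x)$ of the fibre $O_x$ is a lower semicontinuous function of $x\in S$, bounded by $e^{2d}$. As $S$ is noetherian, the finitely many opens $\{r_O\ge k\}$ stabilize as $O$ grows. So $N$ is quasi-compact. The fibres of $\cA$ are divisible, so $N\times_S\cA\to\cM_e$ is surjective and $\cM_e$ is of finite type. Finally, $\cM_e$ is quasi-affine over $\cA$, which is quasi-projective when $S$ is affine \cite[XI.1.13]{Ray}.
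\end{proof}

\subsection{Descent along a tame cover}
Now let $S$ be affine, let $S'\to S$ be a tame semiabelian cover with group $\Gamma$, and let $\cA'/S'$ be the semiabelian extension. For a geometric point $s'$ above $s$, the ring $R_{s'}$ is the normalization of $R_s$ in a finite Galois extension $K_{s'}$ of $K_s$. If $S$ is excellent, the completions $\widehat R_s$ and $\widehat R_{s'}$ are normal domains. Their fraction fields $\widehat K_s\subset\widehat K_{s'}$ form a Galois extension with the same group.

\begin{proposition}\label{prop:descent}\leavevmode
\begin{itemize}
\item[a)] Suppose that there is $e\ge1$ with $e\cdot A(K_s)\subset\cA'(R_{s'})$ for all $s$ and all $s'$ above $s$. Then $A$ has a N\'eron model over $S$.
\item[b)] Suppose that $S$ is excellent and that $A$ has a N\'eron model $\cN/S$. Then $A(\widehat K_s)=\cN(\widehat R_s)$, and each element of this group has a positive multiple in $\cA'(\widehat R_{s'})$.
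\end{itemize}
\end{proposition}
\begin{proof}
Let $\cM'\to\Phi'$ be the spaces attached to $\cA'$. By the mapping property $\Gamma$ acts on $\cM'$, and it preserves $\cM'_e$.

a) Put $\cN=(\Res_{S'/S}\cM'_e)^\Gamma$. The Weil restriction is a smooth separated scheme of finite type, by Lemma \ref{lem:Me} and \cite[7.6/4, 7.6/5]{BLR}. The fixed locus is closed, and it is smooth because $|\Gamma|$ is invertible \cite[3.1, 3.4]{Edi}. For $T$ smooth over $S$,
\[\cN(T)=\cM'_e(T_{S'})^\Gamma\subset\cM'(T_{S'})^\Gamma=A(T_K).\]
To prove equality, we may assume that $T\to S_1$ has connected fibres and a section $o$. Let $y\in A(T_K)$. After base change to $S'$, the point $y-y(o)$ extends to $\cA'$ by Lemma \ref{lem:marked}, and $e\,y(o)$ does so by hypothesis. So $y$ lands in $\cM'_e$.

b) Let $\sigma\in A(\widehat K_s)$. The morphism $\Spec\widehat R_s\to S$ is regular. Its generic fibre is therefore a regular scheme, and $\sigma$ extends over it by (E1). By Popescu's theorem \cite{Pop}, $\Spec\widehat R_s$ is a filtered limit of smooth affine $S$-schemes $T$. So $\sigma$ comes from some $A(T_K)=\cN(T)$, and it lies in $\cN(\widehat R_s)$.

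The mapping property of $\cM'$ gives a homomorphism $\cN_{S'}\to\cM'\to\Phi'$. Its kernel is open, and has finite index in the fibre at $s'$ because $\cN$ is of finite type. A positive multiple of $\sigma$ therefore lies in the kernel, that is, in $\cA'(\widehat R_{s'})$.
\end{proof}

\section{The group of components and the purity map}\label{sec:purity}
In this section $A$ extends to a semiabelian scheme $\cA/S$.

\subsection{Regular bases}
Fix $s$ with $R=R_s$ regular. Let $\Phi^0_s\subset\Phi_s$ consist of the classes of those points that lie in $\cA(R_\zeta)$ for every height one prime $\zeta$. It is the kernel of the map from $\Phi_s$ to the finite group $\bigoplus_i\Phi_{\zeta_i}$. Put
\[C_s=\coker\Big(Y\to\bigoplus_{i=1}^nY_i\Big).\]

\begin{theorem}\label{thm:kappa}
There is an injective homomorphism $\kappa\colon\Phi_s^0\to C_s$.
\end{theorem}
\begin{proof}
We work over $R$. The Poincar\'e biextension extends to a biextension $\cP$ of $\cA\times\cA^\vee$ by $\Gm$ \cite[II.3.6]{MB}. Let $\sigma$ represent a class in $\Phi^0_s$. It extends to $\cA$ over an open $O\subset\Spec R$ containing all points of codimension $\le1$.

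\textbf{Step 1: defining $\kappa$.} The restriction of $\cP$ to $\sigma\times\cA^\vee_O$ is an extension of $\cA^\vee_O$ by $\Gm$. Its underlying line bundle extends to the regular scheme $\cA^\vee$, and its group law extends by normality. We obtain a semiabelian scheme $E$ over $R$, an extension of $\cA^\vee$ by $\Gm$. Its character groups fit in exact sequences
\[0\to Y_t\to Y^+_t\to\Z\to0 .\]
Let $t$ be a geometric point of $O$, and $\cT_t$ the maximal torus of $\cA_t^\vee$. The restriction of $\cP$ to $\cA_t\times\cT_t$ has a unique trivialization, because $\cA_t$ is smooth and connected \cite[VIII, \S3]{SGA7}. It splits $E_t$ over $\cT_t$, and so gives an element $y_\sigma(t)\in Y_t^+$ above $1$.

Choose $y\in Y^+:=Y_s^+$ above $1$, and let $\kappa(\sigma)\in C_s$ be the class of
\[\big(y_\sigma(\zeta_i)-y|_{\zeta_i}\big)_i\in\bigoplus_iY_i .\]
It does not depend on $y$. It is additive in $\sigma$, since $E$ and its splittings are additive for the Baer sum.

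\textbf{Step 2: division points.} Let $m\ge1$ be arbitrary and let $Q=[m]^{-1}(\sigma)\subset\cA_O$, a torsor under $\cA[m]$. For points $z$ of $Q$ and $a$ of $\cA^\vee[m]$, the isomorphisms
\[\cP_{\sigma,a}\cong\cP_{z,a}^{\otimes m}\cong\cP_{z,ma}=\cP_{z,0}\cong\Gm\]
split $E$ over $\cA^\vee[m]$. So $z$ defines a retraction $E[m]\to\mu_m$. Its restriction to the toric part $\Hom(Y^+,\mu_m)$ is an element $\lambda(z)\in Y^+/m$ above $1$. The function $\lambda$ is locally constant on $Q$ and has two properties.
\begin{itemize}
\item[i)] For $w$ in $\cA[m]$ we have $\lambda(z+w)=\lambda(z)+\pi(w)$, where $\pi\colon\cA[m]\to Y/m$ is the Weil pairing against $\cA^\vee[m]^t$.
\item[ii)] If $z$ lies above $t$, the image of $\lambda(z)$ in $Y_t^+/m$ is $y_\sigma(t)$. This holds because the isomorphisms above respect the trivialization of $\cP$ on $\cA_t\times\cT_t$.
\end{itemize}
The kernel of $\pi$ is open and closed in $\cA[m]$. By orthogonality it has the same generic fibre as $\cA[m]^f$, so it equals $\cA[m]^f$. Therefore $\pi(\cA_t[m])$ has order $m^{\mu(s)-\mu(t)}$. By ii) for $\sigma=0$ it lies in the kernel of $Y/m\to Y_t/m$, which has the same order. So these two groups are equal, and we obtain:
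\begin{itemize}
\item[iii)] $\lambda(Q_t)$ is the full preimage of $y_\sigma(t)$ under $Y^+/m\to Y_t^+/m$.
\end{itemize}

\textbf{Step 3: $\kappa$ vanishes on $\cA(R)$.} If $O=\Spec R$, take $y=y_\sigma(s)$. Then $\lambda^{-1}(y)$ is flat over $R$ and contains $Q_s$, so it meets every fibre. By ii), $y|_{\zeta_i}\equiv y_\sigma(\zeta_i)$ modulo every $m$. Hence $\kappa(\sigma)=0$.

\textbf{Step 4: the kernel of $\kappa$ consists of divisible classes.} Suppose that $\kappa(\sigma)=0$. We can choose $y$ with $y|_t=y_\sigma(t)$ at all points $t$ of codimension $\le1$; there is no condition where $Y_t=0$. By i) and iii), $\lambda^{-1}(y)$ is an $\cA[m]^f$-torsor over an open containing these points. By (E2) it extends to a torsor over $R$.

As $R$ is strictly henselian, $H^1_{\mathrm{fppf}}(R,\cA)=0$. So the induced $\cA[m]$-torsor over $R$ is $[m]^{-1}(a)$ for some $a\in\cA(R)$. Over $K_s$ it is isomorphic to $[m]^{-1}(\sigma)$. Hence
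\begin{equation}\label{eq:div}
\sigma\in\cA(R)+mA(K_s)\qquad\text{for all }m\ge1 .
\end{equation}

\textbf{Step 5: extending $\sigma$.} Let $\cO\supset R$ be a discrete valuation ring with fraction field $K_s$. The group $A(K_s)/\cA(\cO)$ is finite, so \eqref{eq:div} gives $\sigma\in\cA(\cO)$.

Let $Z$ be the closure of $\sigma$ in a compactification of $\cA$ over $R$. Each local ring of $Z$ is dominated by such a ring $\cO$, so $Z\subset\cA$. Thus $Z$ is proper over $R$ and its fibres lie in semiabelian varieties, which receive no nonconstant map from $\mathbb P^1$. By (E1), $\sigma\in\cA(R)$.
\end{proof}

\begin{corollary}\label{cor:bounded}
If $S$ is regular and noetherian, every $\Phi_s$ is finitely generated, and a single integer $e\ge1$ kills the torsion of all the $\Phi_s$.
\end{corollary}
\begin{proof}
There are finitely many prime divisors $D_j$ of $S$ along which $\cA$ is not abelian, and their component groups bound the exponent of the finite groups $\Phi_s/\Phi^0_s$. By Theorem \ref{thm:kappa} it remains to bound the torsion of $C_s$.

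Working \'etale-locally, we may assume that the sheaf of the $Y_t$ is a quotient of a constant lattice $L$. Let $L_j$ be the resulting quotient of $L$ at the generic point of $D_j$. If $D_j$ has $m_j$ branches at $s$, then $C_s=\coker(L\to\bigoplus_jL_j^{m_j})$. This is the direct sum of $\coker(L\to\bigoplus_{m_j>0}L_j)$ and a free group. So only finitely many torsion subgroups occur.
\end{proof}

\subsection{Normal bases}
Call $\sigma\in A(K_s)$ \emph{$\ell$-divisible} if there are $\sigma_k\in A(K_s)$ with $\sigma_0=\sigma$ and $\ell\sigma_{k+1}=\sigma_k$ for all $k\ge0$.

\begin{proposition}\label{prop:normal}
Let $S$ be normal and noetherian, and either regular or excellent. There is $e\ge1$ with the following property, for all $s$ and $\ell$: if a positive multiple of $\sigma\in A(K_s)$ is $\ell$-divisible, then $e\sigma\in\cA(R_s)$.
\end{proposition}
\begin{proof}
In a finitely generated abelian group, an element divisible by all powers of $\ell$ is torsion. So the regular case follows from Corollary \ref{cor:bounded}.

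Let $S$ be excellent. Gabber's weak local uniformization theorem \cite[VII.1.1 and II.3.2.1]{ILO} provides finitely many dominant morphisms of finite type $S_j\to S$, with $S_j$ regular and integral. It also provides a proper surjection $\overline S\to S$, with $\overline S$ integral, which Zariski-locally on $\overline S$ factors through the $S_j$. Take an $e$ that works for all the $\cA_{S_j}$, and put $R=R_s$.

Let $\sigma$ be as in the statement. The strict henselizations of $S_j\times_S\Spec R$ are strict henselizations of $S_j$. So $e\sigma$ extends to a morphism to $\cA$ on each $S_j\times_S\Spec R$, hence on $\overline S\times_S\Spec R$. It follows that \emph{the closure of $e\sigma$ in $\cA_R$ is proper over $R$}. If this closure is also quasi-finite, then it is finite and birational over $R$, and so is a section.

Suppose first that $\sigma$ itself is $\ell$-divisible. Then so is each $\sigma_k$, and the closure $Z_k$ of $e\sigma_k$ is proper. The map $[\ell^k]\colon Z_k\to Z_0$ is finite and birational. So the normalization $Z$ of $Z_0$, which is finite over $Z_0$, carries morphisms $f_k\colon Z\to\cA_R$ with $\ell^kf_k=f_0$.

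Assume that the closed fibre of $Z$ contains a complete curve $C$. Let $q\colon\cA_s\to B$ be the abelian quotient and $M$ a symmetric ample line bundle on $B$. Then
\[\deg_C(qf_0)^*M=\ell^{2k}\deg_C(qf_k)^*M\qquad\text{for all }k,\]
so this degree is zero. Hence $f_0(C)$ lies in a fibre of $q$, which is affine, and $f_0$ contracts $C$. This is impossible, as $f_0$ is finite. So $Z_0$ is finite over $R$, and $e\sigma\in\cA(R)$.

In general $m\sigma$ is $\ell$-divisible for some $m\ge1$, so $me\sigma\in\cA(R)$. The closure of $e\sigma$ then lies in the quasi-finite scheme $[m]^{-1}(me\sigma)$, and again $e\sigma\in\cA(R)$.
\end{proof}

\section{The monodromy criterion}\label{sec:mono}

\subsection{Existence of N\'eron models}
\begin{proof}[Proof of Theorem \ref{intro:main} a)]
We may assume that $S$ is affine and has a tame semiabelian cover $S'$. Let $e$ be an integer as in Proposition \ref{prop:normal} for all components of $S'$.

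Let $\sigma\in A(K_s)$, and choose $\ell$ with $H_s=0$. The compatible systems of $\ell$-power division points of $\sigma$ form a torsor under $T_\ell A$. Its class $c(\sigma)\in H^1(G_s,T_\ell A)$ is additive in $\sigma$, and vanishes exactly when $\sigma$ is $\ell$-divisible.

At a height one prime $\zeta$, a positive multiple of $\sigma$ lies in the identity component of the N\'eron model over the strict henselization at $\zeta$. Multiplication by $\ell$ is surjective on the sections of that component. So $c(\sigma)$ restricts to a torsion class on $I_\zeta$, and its image in $H^1(G_s,V)=H^1(G_s,T_\ell A)\otimes\Q_\ell$ lies in $H_s=0$.

Hence $c(\sigma)$ is torsion, and a positive multiple of $\sigma$ is $\ell$-divisible. By the choice of $e$ we get $e\sigma\in\cA'(R_{s'})$ for all $s'$ above $s$. Proposition \ref{prop:descent} a) gives the N\'eron model.
\end{proof}

\begin{remark}
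The invertibility of $|\Gamma|$ was used only for the smoothness of the fixed locus. For a wild cover, the same proof yields a separated group scheme of finite type with the N\'eron mapping property, but does not show that it is smooth.
\end{remark}

\subsection{Computing $H_s$}
For a tame semiabelian cover and $s'$ above $s$, restriction identifies $H^1(G_s,V)$ with the $\Gal(K_{s'}/K_s)$-invariants of $H^1(G_{s'},V)$. Restriction to an open subgroup of $I_\zeta$ is injective on $H^1(I_\zeta,V)$. Therefore
\begin{equation}\label{eq:inv}
H_s=(H_{s'})^{\Gal(K_{s'}/K_s)} .
\end{equation}
So it suffices to compute $H_s$ when $A$ extends to a semiabelian scheme $\cA/S$. In that case put
\[\Lambda=\Big\{\xi\in\bigoplus_iX_i^*\ :\ \sum_i\xi_i(\chi)[\zeta_i]\text{ is a principal divisor of }R_s\text{ for all }\chi\in X\Big\}.\]

\begin{proposition}\label{prop:H}
Suppose that $\Cl(R_s)$ is finitely generated. Then $b$ embeds $Y_\Q$ in $\Lambda_\Q$, and there is a canonical isomorphism
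\[H_s\cong(\Lambda_\Q/bY_\Q)\otimes_\Q\Q_\ell .\]
In particular, if $R_s$ is regular, then $\dim H_s=\sum_i\mu(\zeta_i)-\mu(s)$.
\end{proposition}
\begin{proof}
Let $P\subset\Z^n$ be the group of principal divisors supported on the $\zeta_i$, and $\Cl'$ the quotient of $\Cl(R_s)$ by the classes of the $\zeta_i$. Call a continuous homomorphism on $G_s$ \emph{admissible} if it kills $I_\zeta$ for all $\zeta\notin\{\zeta_1,\dots,\zeta_n\}$.

The units of $R_s$ are $\ell$-divisible. So by Kummer theory the admissible homomorphisms $G_s\to\mu_{\ell^k}$ form an extension of $\Cl'[\ell^k]$ by $P/\ell^k$. As $\Cl'$ is finitely generated, its Tate module vanishes. Passing to the limit, we find that the admissible homomorphisms to a finite-dimensional $\Q_\ell$-vector space $N$ form the subspace
\[N(-1)\otimes P\subset N(-1)^n,\]
the $i$-th coordinate being the restriction to $I_{\zeta_i}$. In particular, a homomorphism $G_s\to N$ that kills all inertia groups is zero.

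Let $c$ be a cocycle representing a class in $H_s$. Coboundaries take values in $V^f$, so the image of $c$ in $V/V^f$ is a homomorphism killing all inertia groups. Hence $c$ takes values in $V^f$ and is itself a homomorphism. It is admissible, because $I_\zeta$ acts trivially on $V$ for $\zeta\notin\{\zeta_i\}$. By \S\ref{subs:monodromy}, an admissible homomorphism $G_s\to V^f$ is a coboundary on $I_{\zeta_i}$ exactly when its $i$-th coordinate lies in $X_i^*\otimes\Q_\ell$. So the cocycles representing classes in $H_s$ form the space
\[\big(V^f(-1)\otimes P\big)\cap\bigoplus_i\big(X_i^*\otimes\Q_\ell\big)=\Lambda\otimes\Q_\ell .\]
The coboundary of $v\in V$ corresponds to $b(\bar v)$, where $\bar v\in Y\otimes\Q_\ell$ is the image of $v$. It vanishes only if $v\in V^{G_s}=V^f$. This proves the first assertion. If $R_s$ is regular it is factorial, and $\Lambda=\bigoplus_iX_i^*$.
\end{proof}

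\section{The converse}\label{sec:converse}

\subsection{Sections from theta series}
In this subsection $R$ is a complete normal noetherian local domain of positive dimension, with separably closed residue field and fraction field $K$, and $\cA/R$ is semiabelian with generic fibre $A$. We recall three facts from the theory of degenerations \cite[II.4--5, III.7--8, III.10]{FC}; for the third see also \cite{BL}.
\begin{itemize}
\item[(D1)] There is an extension $0\to\cT\to\cG\to\cB\to0$ of an abelian scheme by the split torus with character group $X$, having the same formal completion as $\cA$. In particular $\cG(R)=\cA(R)$. There is a period homomorphism $\iota\colon Y\to\cG(K)$. For a height one prime $\eta$, the map $\val_\eta\colon\cG(K)\to\cG(K)/\cG(R_\eta)=X^*$ satisfies $\val_\eta\circ\,\iota=b_\eta$.
\item[(D2)] Fix a rigidified ample line bundle $L$ on $\cA$, very ample on $A$. Its polarization gives an injection $\varphi\colon Y\to X$ with finite cokernel. Each $\theta\in H^0(\cA,L)$ has a Fourier expansion $\sum_{\chi\in X}\theta_\chi$, where $\theta_\chi$ is a section of a rigidified line bundle on $\cB$. Let $w_\eta(\chi)\in\Z_{\ge0}\cup\{\infty\}$ be the order of vanishing of $\theta_\chi$ along the fibre over $\eta$. The functional equation of $\theta$ gives a function $a_\eta\colon Y\to\Z$ with
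\[w_\eta(\chi+\varphi y)=w_\eta(\chi)+a_\eta(y)+b_\eta(y)(\chi).\]
\item[(D3)] Let $v$ be a discrete valuation of $K$ centred at the maximal ideal, with completion $K_v$. The analytic uniformization $u_v\colon\cG(K_v)\to A(K_v)$ has kernel $\iota(Y)$ and extends the identification $\cG(R)=\cA(R)$. For $x\in\cT(K_v)$ the series $\theta(x)=\sum_\chi\theta_\chi(0)\chi(x)$ converge. As $\theta$ runs through a basis of $H^0(A,L)$ chosen in $H^0(\cA,L)$, they are projective coordinates of $u_v(x)$.
\end{itemize}
Call $x\in\cT(K)$ \emph{bounded} if $\val_\eta(x)\in X_\eta^*$ for every height one prime $\eta$.

\begin{proposition}\label{prop:theta}
If $x$ is bounded, then $u(x):=u_v(x)$ lies in $A(K)$ and does not depend on $v$. If moreover $u(x)\in\cA(R)$, there is $y\in Y$ with $\val_\eta(x)=b_\eta(y)$ for all $\eta$.
\end{proposition}
\begin{proof}
Fix $\theta$. We first show that the terms of $\theta(x)$ have a common denominator. At a prime $\eta$ with $X_\eta=0$ they are integral. So it suffices to bound their valuations from below at each of the finitely many other primes $\eta$, and on each of the finitely many cosets $\chi_0+\varphi Y$. By (D2) we may assume that $\theta_{\chi_0}\ne0$.

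Put $h(y)=w_\eta(\chi_0+\varphi y)$. By (D2),
\[h(y+y')-h(y)-h(y')+h(0)=b_\eta(y')(\varphi y).\]
So $h(y)=\frac12b_\eta(y)(\varphi y)+h_1(y)+h(0)$ with $h_1$ linear. The quadratic term vanishes on $\ker(Y\to Y_\eta)$, and $h\ge0$, so $h_1$ vanishes there too. The linear form $y\mapsto\val_\eta(x)(\varphi y)$ also factors through $Y_\eta$, because $x$ is bounded. Thus
\[h(y)+\val_\eta(x)(\chi_0+\varphi y)\]
is the sum of a positive definite quadratic form and an affine function on $Y_\eta$. It is bounded below, and it is a lower bound for the valuation of the term of index $\chi_0+\varphi y$.

As $R$ is normal, there is therefore $c\in R\setminus\{0\}$ such that all terms of $c\,\theta(x)$ lie in $R$. They tend to zero for $v$. By Chevalley's lemma, applied to the ideals $\{r\in R: v(r)\ge k\}$, the valuation $v$ induces the maximal-adic topology on $R$. So $c\,\theta(x)$ converges in $R$, to a sum independent of $v$. The first assertion follows from (D3).

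If $u(x)\in\cA(R)$, then $x\in\cG(R)+\iota(y)$ for some $y\in Y$. This relation holds in $\cG(K_v)$, hence in $\cG(K)$, and we apply $\val_\eta$ to it.
\end{proof}

\subsection{Necessity of the criterion}
\begin{proof}[Proof of Theorem \ref{intro:main} b)]
We may assume that $S$ is affine with a tame semiabelian cover $S'$. Suppose that $H_s\ne0$. Choose $s'$ above $s$, put $\Delta=\Gal(K_{s'}/K_s)$, and let $X$, $Y$, $\zeta_i$, $\Lambda$ refer to $\cA'$ at $s'$. The isomorphism of Proposition \ref{prop:H} is $\Delta$-equivariant by transport of structure. So by \eqref{eq:inv} there is $\xi\in\Lambda^\Delta$ with no positive multiple in $b(Y)$.

By definition of $\Lambda$ there is $x_0\in\Hom(X,K_{s'}^\times)$ with $\divv\chi(x_0)=\sum_i\xi_i(\chi)[\zeta_i]$ for all $\chi$. The point $x=\prod_{\delta\in\Delta}\delta(x_0)$ is $\Delta$-invariant, and its divisor is given by $|\Delta|\xi$.

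The map $R_{s'}\to\widehat R_{s'}$ is regular. So for a height one prime $\eta$ of $\widehat R_{s'}$, we have $\val_\eta(x)=|\Delta|\xi_i$ if $\eta$ lies above $\zeta_i$, and $\val_\eta(x)=0$ if it lies above none of them. Thus $x$ is bounded over $\widehat R_{s'}$.

Since $u$ does not depend on $v$, it commutes with $\Delta$. Hence $u(x)\in A(\widehat K_{s'})^\Delta=A(\widehat K_s)$. By Proposition \ref{prop:theta} and the choice of $\xi$, no positive multiple of $u(x)$ lies in $\cA'(\widehat R_{s'})$. By Proposition \ref{prop:descent} b), $A$ has no N\'eron model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:semiabelian}]
Apply Theorem \ref{intro:main} with $S'=S$, and use Proposition \ref{prop:H}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:charzero}]
\'Etale-locally, let $S'$ be obtained by extracting $m$-th roots of equations of the branches of $D$. It is regular, and the preimage of $D$ has normal crossings. For $m$ sufficiently divisible, $A$ has semiabelian reduction at all points of $S'$ of codimension one. Over a regular $\Q$-scheme with normal crossing boundary, this implies that $A$ extends to a semiabelian scheme \cite[V.6.7]{FC}. So both parts of Theorem \ref{intro:main} apply, and it remains to compute $H_s$.

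Let $\Delta=\Gal(K_{s'}/K_s)$ and $I_i'=I_i\cap G_{s'}$. There is one branch of $S'$ above each branch of $D$, and the monodromy pairing identifies $V/V^{I_i'}$ with $X_i^*\otimes\Q_\ell$. Proposition \ref{prop:H} thus gives an exact sequence of $\Delta$-modules
\[0\to V/V^{G_{s'}}\to\bigoplus_iV/V^{I_i'}\to H_{s'}\to0 .\]
By Abhyankar's lemma $G_s$ acts on $V$ through an abelian quotient. So $V$ is the direct sum of $W$ and a representation with no trivial subquotient. On $W$, a group and its subgroups of finite index have the same invariants. Taking $\Delta$-invariants and using \eqref{eq:inv}, we obtain the exact sequence
\[0\to W/W^{G_s}\to\bigoplus_iW/W^{I_i}\to H_s\to0 .\qedhere\]
\end{proof}

\subsection{Component groups and test-N\'eron models}
\begin{proposition}\label{prop:components}
Let $S$ be regular and excellent, and $\cA/S$ weakly toric additive. The component group $\Phi_s$ of the N\'eron model at $s$ fits in an exact sequence
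\[0\to C_s\to\Phi_s\to\bigoplus_i\Phi_{\zeta_i}\to0 .\]
\end{proposition}
\begin{proof}
We may assume that $\dim R_s>0$. The N\'eron model is $\cM$, by uniqueness. So Proposition \ref{prop:descent} b) gives $\Phi_s=A(\widehat K_s)/\cA(\widehat R_s)$.

Consider the group of those $x\in\Hom(X,K_s^\times)$ whose divisor is given by an element of $\Lambda=\bigoplus_iX_i^*$. It maps onto $\Lambda/bY$, and it maps to $\Phi_s$ by $u$. By Proposition \ref{prop:theta}, the kernel of the second map lies in that of the first. Hence
\[|\Phi_s|\ge|\Lambda/bY|=|C_s|\cdot\prod_i|\Phi_{\zeta_i}| .\]
The injections $\Phi_s^0\to C_s$ and $\Phi_s/\Phi_s^0\to\bigoplus_i\Phi_{\zeta_i}$ must therefore be bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:test}]
By Theorem \ref{intro:semiabelian}, $\cA$ is weakly toric additive. Let $Z$ be a transversal strictly henselian trait whose closed point maps to $s$; there is one for each $s$ in the boundary. By \cite[7.4/3]{BLR}, $\cN_Z$ is an open subgroup of the N\'eron model of its generic fibre. By \cite[\S1.9]{Ore19}, the monodromy pairing over $Z$ is the composite
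\[Y\to\bigoplus_iY_i\to\bigoplus_iX_i^*\to X^* .\]
All three maps are injective with finite cokernel. By Proposition \ref{prop:components}, the orders of the first two cokernels have product $|\Phi_s|$. So the index of $\cN_Z$ in the N\'eron model is the order of the third cokernel. The third map is the transpose of the purity map, which proves the equivalence.

For the last assertion, take the semiabelian scheme over $\C[[u,v]]$ with periods $(u^4,u^2)$ and $(u^2,uv)$. By \cite[\S3.4]{Ore19} it is weakly toric additive, and its purity map at the closed point has cokernel of order $2$. So it has a N\'eron model, which is not a test-N\'eron model. Explicitly, its closed fibre has $2$ components, while the N\'eron model over the trait $u=v$ has $\det\left(\begin{smallmatrix}4&2\\2&2\end{smallmatrix}\right)=4$.
\end{proof}

\section{Three examples}\label{sec:examples}
The first example shows that the hypothesis on class groups in Theorem \ref{intro:main} b) cannot be dropped. It also shows that, without it, no other condition on the monodromy can replace $H_s=0$.

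\begin{example}\label{ex:cone}
Let $R=\C[[u,v]]$ and $R'=R[\sqrt{u^6-v^6}]$, with fraction fields $K$ and $K'$. For an elliptic curve $E/\C$, let $A_E$ be the quadratic twist of $E_K$ by $K'$. Then $\Spec R'$ is a tame semiabelian cover. For every $\ell$, the Galois group acts on $T_\ell A_E\cong\Z_\ell^2$ through the quadratic character of $K'/K$, whatever $E$ is.

Let $\widetilde S$ be the normalization in $K'$ of the blow-up of $\Spec R$ at its closed point. It is regular. The functions $t=u/v$ and $w=\sqrt{u^6-v^6}/v^3$ define a morphism $\rho$ from $\widetilde S$ to the genus two curve $C\colon w^2=t^6-1$, which is an isomorphism on the exceptional curve. By (E1), a point of $E(K')$ extends to $\widetilde S$. It lies in $E(R')$ exactly when it is constant on the exceptional curve.

If $\Hom(\Jac C,E)=0$, which holds for all but countably many $E$, we get $E(K')=E(R')$. As $\Spec R'$ is regular away from its closed point, Proposition \ref{prop:descent} a) applies with $e=1$. So $A_E$ has a N\'eron model.

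Now let $E$ be the curve $w^2=x^3-1$. The composite of $\rho$ with $(t,w)\mapsto(t^2,w)$ is a point of $A_E(K)$ with no positive multiple in $E(R')$. By Proposition \ref{prop:descent} b), this $A_E$ has no N\'eron model. In particular $H_s\ne0$ at the closed point, for every $E$.
\end{example}

The next example shows that a tame semiabelian cover cannot be replaced by tameness of the monodromy. It is in the spirit of the counterexample to purity of Raynaud, Ogus and Gabber \cite[\S6]{dJO}.

\begin{example}\label{ex:charp}
Let $k$ be algebraically closed of characteristic $p>0$. Choose an elliptic curve $E/k[[t]]$ with ordinary generic fibre, supersingular closed fibre, and a section $P$ of order $p$. Over $S=\Spec k[[u,v]]$, let $B$ be the product of the pullbacks of $E$ along $t\mapsto u$ and $t\mapsto v$. The section $\sigma=(P,P)$ has order $p$ and vanishes exactly at the closed point. So $A=B/\langle\sigma\rangle$ is an abelian scheme over the punctured spectrum, and in particular over the complement of $uv=0$. Its $\ell$-adic monodromy is trivial for all $\ell\ne p$, and all the $H_s$ vanish by purity of the branch locus.

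Suppose that $A$ has a N\'eron model $\cN$. The quotient map extends to a homomorphism $B\to\cN$. On Lie algebras it is an isomorphism away from the closed point, hence everywhere. So its kernel is \'etale and separated over $S$. The kernel contains the distinct sections $0$ and $\sigma$, which agree at the closed point. This is a contradiction.
\end{example}

The last example shows that the cover has to be flat.

\begin{example}
Let $R'=\C[[u,v]]$ and let $R$ be the ring of invariants under $(u,v)\mapsto(-u,-v)$. Let $A$ be the corresponding quadratic twist of an elliptic curve over $\C$. All the $H_s$ vanish, by Proposition \ref{prop:H} and \eqref{eq:inv}, whose proof does not use flatness. The Lie algebra of $A$ is the nontrivial line bundle of order two on the punctured spectrum of $R$. It does not extend to a line bundle on $\Spec R$, so $A$ has no N\'eron model.
\end{example}

\end{document}
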